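\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.05in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\ip}{\mathbin{\lrcorner}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\OO}{\mathbb O}
\newcommand{\CK}{\mathcal C}
\newcommand{\Ki}{\mathcal K}
\newcommand{\Pa}{\mathcal P}
\newcommand{\E}{\mathcal E}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fv}{\mathfrak v}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\Sp}{\mathrm{Sp}}

\title{Conformal Killing forms of every degree on Riemannian symmetric spaces}
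\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the conformal Killing $p$-forms, $2\le p\le n-2$, on every simply connected Riemannian symmetric space of dimension $n$, and hence their germs on every locally symmetric space. Unless the space is conformally flat, they are sums of parallel forms, Killing forms on the de Rham factors of constant curvature, and Hodge duals of such forms, with two families of exceptions. These are complex projective and hyperbolic spaces in even degrees, and quaternionic projective and hyperbolic spaces in degrees $2$ and $n-2$.
\end{abstract}

\maketitle

\section{Introduction}

We identify vectors with $1$-forms. A $p$-form $u$ on a Riemannian manifold $M^n$ is a \emph{conformal Killing form} if there are forms $a,b$ such that
\begin{equation}\label{ck}
\nabla_Xu=X\ip a+X\wedge b\qquad\text{for all }X\in TM.
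\end{equation}
Then $a=\frac1{p+1}du$ and $b=-\frac1{n-p+1}\delta u$. If $b=0$, then $u$ is a \emph{Killing form}. We write $\Pa^p\subset\Ki^p\subset\CK^p$ for the spaces of parallel, Killing and conformal Killing $p$-forms. In degrees $1$ and $n-1$, equation \eqref{ck} describes conformal vector fields, so we study the range $2\le p\le n-2$.

\subsection*{Previous results}
Belgun, Moroianu and Semmelmann \cite{BMS} proved that a compact simply connected symmetric space carries a non-parallel \emph{Killing} $p$-form, $p\ge2$, if and only if it has a factor $S^k$ with $k>p$.

For conformal Killing forms the best general result is the recent theorem of Moroianu and Semmelmann \cite{MS26} in degree two: a compact simply connected symmetric space of dimension at least $3$ carries a conformal Killing $2$-form which is not Killing if and only if it is a sphere or a complex or quaternionic projective space. They leave the case $p\ge3$ open. As they point out, it needs new arguments, because $\delta u$ need no longer be Killing.

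Several special cases were understood earlier. Spheres are treated in \cite{S}. Compact K\"ahler manifolds are treated by Moroianu--Semmelmann \cite{MSK} and Nagy--Semmelmann \cite{NS}, and \cite{MSK} constructs non-parallel examples of even degree on $\C P^m$. On compact products the problem reduces to Killing forms on the factors \cite{MSP}. David and Pontecorvo \cite{DP} settled degree two on compact quaternion-K\"ahler manifolds and raised the question of higher degrees on Wolf spaces.

\subsection*{Results}
Let $M$ be a simply connected Riemannian symmetric space with de Rham decomposition $M=M_0\times M_1\times\dots\times M_s$, where $M_0$ is Euclidean and the other factors are irreducible and non-flat. Put
\[
k_q(M_i)=\begin{cases}
\binom{l+1}{q+1}&\text{if $M_i$ is a sphere or a real hyperbolic space of dimension $l>q$},\\[2pt]
\binom{l}{q+1}&\text{if $M_i=\R^l$ with $l>q$},\\
0&\text{otherwise.}
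\end{cases}
\]
Irreducible spaces are named up to homothety. A line is regarded as having constant curvature $\kappa$ for every $\kappa$.

\begin{theorem}\label{main}
Let $M$ be a simply connected Riemannian symmetric space of dimension $n$, with isometry algebra $\fg$, and let $2\le p\le n-2$.
\begin{enumerate}
\item[(a)] If $M$ has constant curvature, or is a product of two spaces of constant curvatures $\kappa$ and $-\kappa$, then $\dim\CK^p=\binom{n+2}{p+1}$.
\item[(b)] If $M=\C P^m$ or $\C H^m$, $m\ge2$, then $\CK^p/\Pa^p\cong\fg$ as a $\fg$-module for even $p$, and $\CK^p=\Pa^p$ for odd $p$.
\item[(c)] If $M=\HH P^m$ or $\HH H^m$, $m\ge2$, then $\CK^p/\Pa^p\cong\fg$ for $p\in\{2,n-2\}$, and $\CK^p=\Pa^p$ for $3\le p\le n-3$.
\item[(d)] In all other cases
\[
\CK^p(M)=\Pa^p(M)+\sum_i\Ki^p(M_i)+\sum_i *\Ki^{n-p}(M_i),
\]
where the sums run over the factors of constant curvature, forms on factors are pulled back to $M$, and $*$ is the Hodge star of $M$. Moreover
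\[
\dim\CK^p/\Pa^p=\sum_i\bigl(k_p(M_i)+k_{n-p}(M_i)\bigr).
\]
\end{enumerate}
Every conformal Killing $p$-form on a connected open subset of $M$ extends to $M$. Thus (a)--(d) also describe the germs of such forms on all Riemannian locally symmetric spaces.
\end{theorem}

In particular, in these degrees every conformal Killing form is parallel on the Cayley plane and on every irreducible space of rank at least two. In the compact case we obtain the following.

\begin{corollary}
Let $2\le p\le n-2$. A compact simply connected symmetric space $M^n$ carries a non-parallel conformal Killing $p$-form if and only if $M$ has a factor $S^k$ with $k>\min(p,n-p)$, or $M=\C P^m$ and $p$ is even, or $M=\HH P^m$ and $p\in\{2,n-2\}$.
\end{corollary}

Along the way we extend the theorem of \cite{BMS} itself to all symmetric spaces.

\begin{theorem}\label{killing}
For every simply connected Riemannian symmetric space $M$ and every $q\ge2$ we have $\Ki^q(M)=\Pa^q(M)+\sum_i\Ki^q(M_i)$, summed over the factors of constant curvature. Moreover $\dim\Ki^q/\Pa^q=\sum_ik_q(M_i)$.
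\end{theorem}

Part (a) of Theorem \ref{main} is classical, and the exceptional forms on the compact spaces in (b) and (c) were known. What is new is the classification in the degrees $3\le p\le n-3$, which solves the problem left open in \cite{MS26}, and the removal of compactness in all degrees. The proof does not use \cite{BMS}, \cite{MS26} or the K\"ahler classification. It uses \cite{DP} to identify $\CK^2(\HH P^m)$.

There are two main tools. The first (Section \ref{null}) is the observation that evaluating conformal Killing forms on a complex null plane gives a functional annihilated by the whole Lie algebra generated by that plane. This is in the spirit of the familiar conservation laws along null geodesics. The second (Section \ref{highest}) is that, on the non-compact dual, a highest weight vector turns \eqref{ck} into a small linear system. Products are treated in Section \ref{products}. There we start from the bidegree decomposition, as in \cite{MSP}, and use a Casimir operator in place of compactness.

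\section{Preliminaries}

Endomorphisms act on exterior algebras as derivations. We often use that
\begin{equation}\label{orth}
\la X\ip\xi,\,X\wedge\eta\ra=0\qquad\text{for every vector $X$ and all forms $\xi,\eta$.}
\end{equation}

The following facts are standard; see \cite{S,GS}. The Hodge star maps $\CK^p$ onto $\CK^{n-p}$, and exchanges Killing forms with closed conformal Killing forms. For $2\le p\le n-2$, conformal Killing forms correspond to the parallel sections of a natural connection on a bundle of rank $\binom{n+2}{p+1}$. This connection is flat for conformally flat metrics. For $1\le p\le n-1$, Killing forms correspond to the parallel sections of a natural connection on $\Lambda^p\oplus\Lambda^{p+1}$. This connection is flat in constant curvature.

Local parallel sections of a real-analytic connection on a simply connected manifold extend globally. This proves the last assertion of Theorem \ref{main}. Part (a) follows because the spaces listed there are conformally flat. We also obtain $\dim\Ki^q(M_i)/\Pa^q(M_i)=k_q(M_i)$ for factors of constant curvature.

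From now until the end of Section \ref{highest}, $M=G/K$ is irreducible and $2\le p\le n-2$. We take $G$ simply connected and $K$ connected, and write $\fg=\fk\oplus T$ with $T=T_oM$. See \cite{H} for the structure theory. For the natural action of $\fg$ on forms,
\begin{equation}\label{action}
(X\cdot u)_o=-\nabla_Xu\quad(X\in T),\qquad
(Z\cdot u)_o=(\operatorname{ad}Z)\,u_o\quad(Z\in\fk).
\end{equation}
The parallel forms are exactly the invariant forms. Since $\fg$ is semisimple,
\[
\CK^p=\Pa^p\oplus V^p,
\]
where $V^p$ is the sum of the non-trivial irreducible submodules.

\begin{lemma}\label{duality}
If $M^*$ is the symmetric space dual to $M$, then $\CK^p(M)_\C\cong\CK^p(M^*)_\C$ and $\Ki^p(M)_\C\cong\Ki^p(M^*)_\C$ as $\fg_\C$-modules.
\end{lemma}

\begin{proof}
Let $W$ be a finite-dimensional $\fg_\C$-module. By Frobenius reciprocity, equivariant maps $W\to\Omega^p(M)_\C$ correspond to $\fk$-equivariant maps $e:W\to\Lambda^pT_\C$. By \eqref{action} and homogeneity, the image lies in $\CK^p_\C$ if and only if for each $w\in W$ there are $a,b$ with
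\[
e(X\cdot w)=X\ip a+X\wedge b\qquad\text{for all }X\in T_\C.
\]
For Killing forms we require $b=0$. These conditions depend only on $(\fg_\C,\fk_\C)$ and on the bilinear form on $T_\C$ up to scale. So each irreducible $W$ has the same multiplicity for $M$ and for $M^*$.
\end{proof}

Real modules with isomorphic complexifications are isomorphic. Hence in the irreducible case we may work with either member of a dual pair.

\section{Null planes}\label{null}

In this section $M$ is compact. We complexify $\fg$, $T$ and $V^p$ without changing notation, and extend the metric bilinearly. A subspace of $T$ is \emph{null} if the metric vanishes identically on it.

For $\eta\in\Lambda^pT$ define $f_\eta\in(V^p)^*$ by $f_\eta(u)=\la u_o,\eta\ra$. The map $f:\eta\mapsto f_\eta$ is $K$-equivariant. If $f=0$, then $V^p=0$ by homogeneity. Also, $(V^p)^*$ contains no non-zero $\fg$-invariant vector. By \eqref{ck} and \eqref{action},
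\begin{equation}\label{dualaction}
(X\cdot f_\eta)(u)=\la\nabla_Xu,\eta\ra=\la a,X\wedge\eta\ra+\la b,X\ip\eta\ra\qquad(X\in T).
\end{equation}

\begin{lemma}\label{nulllemma}
Let $S\subset T$ be a non-degenerate Lie triple system of dimension $d$. Suppose that the Lie algebra $\fg_S=[S,S]\oplus S$ is generated by some null $q$-plane in $S$, where $q<d/2$. Then $\fg_S\cdot f_\eta=0$ for all
\[
\eta\in\Lambda^jS\wedge\Lambda^{p-j}S^\perp,\qquad q\le j\le d-q.
\]
\end{lemma}

\begin{proof}
Since $q<d/2$, the null $q$-planes in $S$ form an irreducible variety. Generating $\fg_S$ is a Zariski open condition, so the generating planes are dense. For a null $q$-plane $\Pi\subset S$ consider
\[
\eta=\pi\wedge\eta'\wedge\eta'',\qquad
\pi\in\Lambda^q\Pi,\quad\eta'\in\Lambda^{j-q}(\Pi^\perp\cap S),\quad\eta''\in\Lambda^{p-j}S^\perp.
\]
For $X\in\Pi$ we have $X\wedge\eta=0$ and $X\ip\eta=0$, so $X\cdot f_\eta=0$ by \eqref{dualaction}. Hence $\fg_S\cdot f_\eta=0$ if $\Pi$ generates $\fg_S$. By continuity the same holds for every $\Pi$.

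As $\Pi$ varies, the products $\pi\wedge\eta'$ span an $\mathrm O(S)$-submodule of $\Lambda^jS$. It is non-zero because $j\le d-q$. Since $\Lambda^jS$ is irreducible under $\mathrm O(S)$, it is all of $\Lambda^jS$.
\end{proof}

\begin{lemma}\label{generate}
For $\HH P^2$ there is a null $3$-plane in $T$ which generates $\fsp(3,\C)$.
\end{lemma}

\begin{proof}
Realise $\fsp(3,\C)$ as the quadratic forms in $x_0,x_1,x_2,y_0,y_1,y_2$, with the Poisson bracket $\{x_i,y_j\}=\delta_{ij}$. Then $T$ has a basis consisting of the eight products $eh$ with $e\in\{x_1,y_1,x_2,y_2\}$ and $h\in\{x_0,y_0\}$. Up to scale, $\la eh,e'h'\ra=\{e,e'\}\{h,h'\}$. The vectors
\[
A=x_1x_0,\qquad B=x_2y_0,\qquad C=y_1x_0+y_2y_0
\]
span a null $3$-plane. We compute
\begin{gather*}
\{A,B\}=x_1x_2,\qquad \{A,C\}=x_0^2+x_1y_2,\qquad\{B,C\}=y_0^2-x_2y_1,\\
\{\{A,B\},C\}=x_2x_0+x_1y_0,\qquad\{\{A,C\},B\}=2x_2x_0-x_1y_0,\\
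\{\{A,C\},C\}=3y_2x_0,\qquad\{\{B,C\},C\}=-3y_1y_0.
\end{gather*}
So the generated algebra contains $x_2x_0$, $x_1y_0$, $y_2x_0$ and $y_1y_0$. It then contains $\{x_2x_0,y_2x_0\}=x_0^2$, hence $\{x_0^2,y_1y_0\}=2y_1x_0$, and hence $y_2y_0=C-y_1x_0$. Thus it contains $T$, which generates $\fsp(3,\C)$.
\end{proof}

\begin{proposition}\label{HP}
On $\HH P^m$, $m\ge2$, we have $V^p=0$ for $3\le p\le4m-3$.
\end{proposition}

\begin{proof}
By Hodge duality we may assume $p\le2m$. Let $\E=\{u_o:u\in V^p\}$. It is a $K$-submodule of $\Lambda^pT$, and we must show that $\E=0$.

Write $T=T_1\oplus\dots\oplus T_m$ as a sum of complexified orthogonal quaternionic lines. This grades $\Lambda T$ by multidegrees $d\in\{0,\dots,4\}^m$. Let $s_i\in\Sp(m)$ act as $-1$ on $T_i$ and as $1$ on the other summands. Lemmas \ref{nulllemma} and \ref{generate} apply to $S=T_i\oplus T_j$ for $i\ne j$, and give
\begin{equation}\label{pair}
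\fg_{T_i\oplus T_j}\cdot f_\eta=0\quad\text{if $\eta$ has multidegree $d$ with }3\le d_i+d_j\le5.
\end{equation}
In that case $f_\eta$ is fixed by the subgroup $\Sp(2)\subset\Sp(m)$ acting on $T_i\oplus T_j$. This subgroup contains $s_i$, so $f_\eta=f_{s_i\eta}=(-1)^{d_i}f_\eta$. Consequently every multidegree occurring in an element of $\E$ satisfies, for all $j\neq i$,
\begin{equation}\label{rule}
d_i=1\ \Longrightarrow\ d_j\le1,\qquad\qquad d_i=3\ \Longrightarrow\ d_j\ge3.
\end{equation}
Since $p\le2m$, the value $d_i=3$ does not occur.

We claim that $s_1$ acts trivially on $\E$. Otherwise there is a joint eigenvector $w\in\E$ of all the $s_i$ with $s_1w=-w$. All multidegrees in $w$ have the same parities and have $d_1=1$. By \eqref{rule} they lie in $\{0,1\}^m$, so $w$ has a single multidegree. As $p\ge3$, we may renumber so that $d_1=d_2=d_3=1$.

Let $A\in\fsp(2)$ be off-diagonal, that is, $AT_1\subset T_2$ and $AT_2\subset T_1$. Then $Aw\in\E$ has only the multidegrees $(2,0,1,\dots)$ and $(0,2,1,\dots)$. Both violate \eqref{rule}, so $Aw=0$. The off-diagonal elements generate $\fsp(2)$. So $w$ is fixed by $\Sp(2)$, and in particular by $s_1$. This contradiction proves the claim.

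The kernel of the action of $\Sp(m)$ on $\E$ is thus a closed normal subgroup containing the non-central element $s_1$. So it is all of $\Sp(m)$. It follows that every $f_\eta$ is $\Sp(m)$-invariant, and that only multidegrees in $\{0,2,4\}^m$ occur in $\E$.

Suppose that $\eta$ has a multidegree with $d_i+d_j=4$ for some $i\ne j$. By \eqref{pair}, $f_\eta$ is annihilated by $T_i\oplus T_j$ as well as by $\fsp(m)$. Together these generate $\fg$, so $f_\eta=0$. Hence a multidegree occurring in $\E$ has at most one entry $2$, and does not contain both $0$ and $4$. This forces $p\in\{0,2,4m-2,4m\}$, so $\E=0$.
\end{proof}

\begin{proposition}\label{OP}
On $\OO P^2$ we have $V^p=0$ for $3\le p\le13$.
\end{proposition}

\begin{proof}
Here $\fg=\mathfrak f_4$. The roots of $\fk=\fso(9)$ are $\pm\varepsilon_i\pm\varepsilon_j$ and $\pm\varepsilon_i$. The space $T$ has a basis of root vectors $e_s$, $s\in\{\pm1\}^4$, with roots $\frac12\sum s_i\varepsilon_i$.

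For $i<j$ and $\sigma=\pm1$, let $S_{ij}^\sigma$ be the span of the eight $e_s$ with $s_is_j=\sigma$. The roots orthogonal to the long root $\varepsilon_i-\sigma\varepsilon_j$ form a system of type $C_3$. They consist of the eight roots of $S_{ij}^\sigma$, the roots $\pm(\varepsilon_i+\sigma\varepsilon_j)$, and the system $B_2$ in the two remaining coordinates. Thus $S=S_{ij}^\sigma$ is a non-degenerate Lie triple system with symmetric pair $(\fsp(3),\fsp(1)\oplus\fsp(2))$. By Lemma \ref{generate}, $\fg_S$ is generated by a null $3$-plane $\Pi\subset S$.

\emph{Degrees $4\le p\le12$.} Take $S=S_{12}^+$. Then $S^\perp=S_{12}^-$ is the sum of two irreducible four-dimensional $\fsp(2)$-modules, given by $(s_1,s_2)=(+,-)$ and $(-,+)$. The vector
\[
D=e_{(+,-,+,+)}+e_{(-,+,+,-)}\in S^\perp
\]
is null, because its two roots are not opposite. Its two terms have different $\fsp(2)$-weights, so $D$ generates $S^\perp$ as an $\fsp(2)$-module. Therefore the null $4$-plane $\Pi\oplus\C D$ generates $\fg$. Lemma \ref{nulllemma}, applied to the triple system $T$, shows that every $f_\eta$ is $\fg$-invariant. Hence $f=0$.

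\emph{Degree $3$.} By Lemma \ref{nulllemma}, $f$ maps $\Lambda^3S_{ij}^\sigma$ to vectors fixed by the corresponding group $\Sp(2)$. The element $-1\in\Sp(2)$ acts as $-1$ on $\Lambda^3S_{ij}^\sigma$, so $f$ vanishes on this space.

Consider a monomial $e_s\wedge e_{s'}\wedge e_{s''}$ and the four sign triples $c_i=(s_i,s_i',s_i'')$. If $c_i=\pm c_j$ for some $i<j$, the monomial lies in $\Lambda^3S_{ij}^\pm$. Otherwise the $c_i$ represent all four classes of $\{\pm1\}^3$ modulo sign, and their entrywise product is $\pm(1,1,1)$. Then $\prod s_i=\prod s_i'=\prod s_i''$, so the three vectors lie in the same half-spin module $\Delta\subset T$ of $\fso(8)$. By triality, $\Lambda^3\Delta$ is irreducible under $\fso(8)$. It meets $\ker f$ non-trivially, because $\dim(\Delta\cap S_{12}^+)=4$. So $f$ vanishes on $\Lambda^3\Delta$.

Thus $f$ vanishes on all monomials. Degree $13$ follows by Hodge duality.
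\end{proof}

\section{Highest weight vectors}\label{highest}

Now $M$ is irreducible of non-compact type, so $\fg$ is simple. All spaces are real unless stated otherwise. Choose an Iwasawa decomposition $\fg=\fk\oplus\fa\oplus\fn$, and regard restricted roots and weights as vectors in $\fa$. We have an orthogonal decomposition $T=\fa\oplus\bigoplus_{\alpha>0}T_\alpha$, where $T_\alpha=T_{-\alpha}=T\cap(\fg_\alpha\oplus\fg_{-\alpha})$.

For $\alpha>0$ and $X\in T_\alpha$, let $Z_X\in\fk$ be the element with $X+Z_X\in\fg_\alpha$. Put $L_X=\operatorname{ad}Z_X|_T$. This endomorphism is skew, and $L_XH=-\la\alpha,H\ra X$ for $H\in\fa$. Hence on forms
\begin{equation}\label{LX}
L_Xw=\alpha\wedge(X\ip w)-X\wedge(\alpha\ip w)+B_Xw,\qquad\text{with }B_X\in\fso(\fa^\perp).
\end{equation}

Call $0\ne u\in V^p$ a \emph{highest vector} of weight $\lambda$ if $\fn\cdot u=0$ and $H\cdot u=\la\lambda,H\ra u$ for $H\in\fa$. Every non-zero submodule of $V^p$ contains one. If $H$ lies in the open positive chamber, then $\la\lambda,H\ra$ is the largest eigenvalue of $H$ on the module generated by $u$. This module is faithful and $H$ has trace zero on it, so $\la\lambda,H\ra>0$.

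By \eqref{ck} and \eqref{action}, the value $w=u_o$ satisfies
\begin{align}
-\la\lambda,H\ra w&=H\ip a+H\wedge b&&(H\in\fa),\label{H}\\
L_Xw&=X\ip a+X\wedge b&&(X\in T_\alpha,\ \alpha>0),\label{X}
\end{align}
where $a,b$ now denote values at $o$. The group $NA$ acts simply transitively on $M$. So $u$ is determined by $\lambda$ and $w$, and $w\ne0$.

Conversely, suppose that $w\neq 0$ solves \eqref{H} and \eqref{X} for some $a,b$ and some $\lambda\ne0$. Extend $w$ to an $N$-invariant form $u$ of $\fa$-weight $\lambda$. Then \eqref{ck} holds at $o$, and therefore everywhere. So $u$ is a highest vector.

\subsection{Rank at least two}

\begin{proposition}\label{rank}
If $r=\dim\fa\ge2$, then $V^p=0$.
\end{proposition}

\begin{proof}
Suppose that $u$ is a highest vector. Let a subscript $k$ denote the component in $\Lambda^k\fa\otimes\Lambda\fa^\perp$. Take $1\le k\le r-1$. By \eqref{H} and \eqref{orth},
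\[
H\ip a_{k+1}=0=H\wedge b_{k-1}\qquad\text{for all }H\in\fa\cap\lambda^\perp.
\]
Since $k+1\ge2$ and $k-1<r-1$, this gives $a_{k+1}=0$ and $b_{k-1}=0$. Taking $H=\lambda$ in \eqref{H} then gives $w_k=0$. The remaining components of \eqref{H} yield
\[
w=w_0+w_r,\qquad a=a_0-\lambda\wedge w_0,\qquad b=b_r-\lambda\ip w_r.
\]
Replacing $u$ by $*u$ and $p$ by $n-p$ if necessary, we may assume $w_0\ne0$.

Let $X\in T_\alpha$, and insert \eqref{LX} in \eqref{X}. The terms of $\fa$-degree $0$, and those of $\fa$-degree strictly between $0$ and $r$, give
\begin{equation}\label{two}
B_Xw_0=X\ip a_0,\qquad
(\alpha-\lambda)\wedge(X\ip w_0)+(\alpha-\lambda)\ip(X\wedge w_r)=0.
\end{equation}
By \eqref{orth}, both terms of the second equation vanish. So $X\ip w_0=0$ whenever $\alpha\ne\lambda$. Hence $\lambda$ is a positive root and $w_0\in\Lambda^pT_\lambda$.

The restricted root system is irreducible of rank at least two. So there is a positive root $\beta$ which is neither proportional nor orthogonal to $\lambda$. Fix $0\ne X\in T_\beta$. Then $B_X$ maps $T_\lambda$ into $T_{\lambda+\beta}+T_{\lambda-\beta}\subset T_\lambda^\perp$.

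This map is injective. To see this, let $\theta$ be the Cartan involution. Write $X=E-\theta E$ and $U=F-\theta F\in T_\lambda$, with $E\in\fg_\beta$ and $F\in\fg_\lambda$. Then $B_XU=[E+\theta E,F-\theta F]$, and the four terms have distinct weights. If $B_XU=0$, then $F$ commutes with $E$ and $\theta E$. So it commutes with $[E,\theta E]$, which is a non-zero multiple of $\beta$. Since $\la\lambda,\beta\ra\ne0$, we get $F=0$.

Therefore, for an orthonormal basis $U_i$ of $T_\lambda$,
\[
X\ip a_0=B_Xw_0=\sum_iB_XU_i\wedge(U_i\ip w_0)
\]
is a non-zero element of $T_\lambda^\perp\otimes\Lambda^{p-1}T_\lambda$. Since $p\ge2$, there are $Y\perp T_\lambda$ and $U\in T_\lambda$ with $U\ip Y\ip X\ip a_0\ne0$. On the other hand, by \eqref{two}, $U\ip a_0=B_Uw_0$ lies in $T\wedge\Lambda^{p-1}T_\lambda$. Contracting it with the two vectors $X,Y\in T_\lambda^\perp$ gives zero. This is a contradiction.
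\end{proof}

\subsection{Rank one}
Let $M$ be $\C H^m$, $\HH H^m$ ($m\ge2$) or $\OO H^2$, with curvature in $[-4,-1]$. Then
\[
T=\R H\oplus\fv\oplus\fz,\qquad \fv=T_H,\quad\fz=T_{2H},
\]
where the unit vector $H$ is the short positive root. Here $\fv$ is $\C^{m-1}$, $\HH^{m-1}$ or $\OO$, and $\fz$ is the corresponding space of imaginary numbers. Each $Z\in\fz$ acts on $\fv$ by a skew multiplication operator $J_Z$ with $J_Z^2=-|Z|^2$.

By \eqref{action}, $L$ is the Levi-Civita connection of $NA$ on left-invariant fields. It is given by the standard formulas (\cite[Ch.~4]{BTV}, rescaled), where $X,Y\in\fv$, $Z,Z'\in\fz$, and $Z_i$ is an orthonormal basis of $\fz$:
\begin{equation}\label{LC}
\begin{aligned}
L_XH&=-X,&L_XZ&=-J_ZX,&L_XY&=\la X,Y\ra H+\textstyle\sum_i\la J_{Z_i}X,Y\ra Z_i,\\
L_ZH&=-2Z,\quad&L_ZX&=-J_ZX,\quad&L_ZZ'&=2\la Z,Z'\ra H.
\end{aligned}
\end{equation}
The element $H$ is the semisimple element of an $\mathfrak{sl}_2$-triple for the long root. So the weight of a highest vector is $\lambda=\mu H$, where $\mu$ is a positive \emph{integer}. If $w=w'+H\wedge w''$ with $w',w''\in\Lambda(\fv\oplus\fz)$, then \eqref{H} is equivalent to
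\begin{equation}\label{ab}
a=a'-\mu H\wedge w',\qquad b=-\mu w''+H\wedge b',\qquad\text{with }a',b'\in\Lambda(\fv\oplus\fz).
\end{equation}

For $\C H^m$, fix a unit vector $Z\in\fz$, put $J=J_Z$, and define $\omega\in\Lambda^2\fv$ by $X\ip\omega=JX$.

\begin{lemma}\label{CHlemma}
Let $M=\C H^m$, and let $\mu$ be a positive integer. The system \eqref{H}, \eqref{X} has a solution $w\neq0$ if and only if $\mu=2$ and $p=2j$ is even. In that case the solutions $w$ are the multiples of
\[
\omega^j-j\,H\wedge Z\wedge\omega^{j-1}.
\]
\end{lemma}

\begin{proof}
Write
\[
w=\varphi+H\wedge\psi+Z\wedge\chi+H\wedge Z\wedge\tau,\qquad a'=a_0+Z\wedge a_1,\qquad b'=b_0+Z\wedge b_1,
\]
with all coefficients in $\Lambda\fv$. By \eqref{LC} and \eqref{ab}, equation \eqref{X} in the direction $Z$ is equivalent to
\begin{equation}\label{Zeq}
a_1=-J\varphi,\qquad b_0=J\tau,\qquad J\psi=(2-\mu)\chi,\qquad J\chi=(\mu-2)\psi.
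\end{equation}
In the directions $X\in\fv$ it is then equivalent to
\begin{align}
(\mu-1)X\wedge\psi-JX\wedge\chi&=X\ip a_0,&
JX\ip\psi+(\mu-1)X\ip\chi&=X\wedge b_1,\label{odd}\\
X\wedge J\tau-JX\wedge\tau&=(\mu-1)X\ip\varphi,&
JX\ip\varphi-X\ip J\varphi&=(\mu-1)X\wedge\tau.\label{even}
\end{align}

Take the scalar products of the two equations \eqref{odd} with $X\wedge\psi$ and $X\ip\chi$ respectively, and sum over an orthonormal basis $X=e_i$ of $\fv$. Using \eqref{orth}, \eqref{Zeq} and $J\chi=\sum Je_i\wedge(e_i\ip\chi)$, we obtain
\[
\bigl((n-p)(\mu-1)-1\bigr)|\psi|^2=0,\qquad\bigl(p(\mu-1)-1\bigr)|\chi|^2=0.
\]
Since $\mu$ is an integer and $p,n-p\ge2$, it follows that $\psi=\chi=0$.

Now complexify \eqref{even}. The system is invariant under $e^{tJ}$, so it suffices to consider a non-zero solution with $J\varphi=iq\varphi$ and $J\tau=iq\tau$. For $\epsilon=\pm1$ let $\fv^\epsilon$ be the $\epsilon i$-eigenspace of $J$, which is null. For $X\in\fv^\epsilon$ the system reads
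\begin{equation}\label{types}
(\mu-1)X\ip\varphi=i(q-\epsilon)X\wedge\tau,\qquad
(\mu-1)X\wedge\tau=-i(q-\epsilon)X\ip\varphi.
\end{equation}

Suppose that $|q-\epsilon|\ne\mu-1$ for some $\epsilon$. Then $X\ip\varphi=0=X\wedge\tau$ for all $X\in\fv^\epsilon$. So $\varphi\in\Lambda^p\fv^\epsilon$ and $\tau\in\Lambda^{m-1}\fv^\epsilon\wedge\Lambda\fv^{-\epsilon}$. If $\varphi\ne0$ then $\epsilon q=p$, and if $\tau\ne0$ then $0\le\epsilon q\le p-2$. Thus one of $\varphi,\tau$ vanishes, and $q+\epsilon\ne0$. Now \eqref{types} for $-\epsilon$ shows that $X\ip\varphi=0=X\wedge\tau$ for $X\in\fv^{-\epsilon}$ as well. Since $\deg\varphi>0$ and $\deg\tau<\dim\fv$, we get $\varphi=\tau=0$, a contradiction.

Hence $|q-1|=|q+1|=\mu-1$, that is, $q=0$ and $\mu=2$. The system \eqref{even} reduces to $X\ip\varphi=-JX\wedge\tau$. In particular $JX\wedge(X\ip\varphi)=0$ for all $X$. The endomorphisms $Y\mapsto\la X,Y\ra JX$ span the symplectic Lie algebra of $(\fv,\omega)$, whose invariants in $\Lambda\fv$ are the polynomials in $\omega$. Also $\varphi$ determines $\tau$. So $p=2j$, and $(\varphi,\tau)$ is a multiple of $(\omega^j,-j\omega^{j-1})$.

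Conversely, this pair solves \eqref{Zeq}--\eqref{even} with $\mu=2$, $\psi=\chi=0$ and $a'=b'=0$.
\end{proof}

\begin{proposition}\label{CP}
On $\C H^m$ we have $V^p=0$ for odd $p$ and $V^p\cong\fg$ for even $p$. In both cases $\Ki^p=\Pa^p$.
\end{proposition}

\begin{proof}
By Lemma \ref{CHlemma}, there is no highest vector for odd $p$. For even $p$ the $\fn$-invariants of $V^p$ form a line of weight $2H$. The centraliser of $\fa$ in $\fk$ acts trivially on this line, since it acts on $\R w$ by skew maps. The same description holds for the $\fn$-invariants $\fg_{2H}$ of the adjoint module. So the two modules have the same highest weight and are isomorphic.

The highest vector has $b\ne0$ by \eqref{ab}. As $V^p$ is irreducible, $V^p\cap\Ki^p=0$.
\end{proof}

It remains to treat degree two on $\HH H^m$ and $\OO H^2$. We use the theorem of David and Pontecorvo \cite[Theorem 1]{DP}: \emph{for $m\ge2$, the codifferential is an isomorphism from $\CK^2(\HH P^m)$ onto the space of Killing vector fields.} The statement below about the Cayley plane also follows from \cite{MS26} and \cite{BMS} by duality, but it has a short direct proof.

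\begin{proposition}\label{degtwo}
Let $p\in\{2,n-2\}$. On $\OO H^2$ we have $V^p=0$. On $\HH H^m$ we have $V^p\cong\fg$ and $\Ki^p=\Pa^p$.
\end{proposition}

\begin{proof}
Let $w$ be the value of a highest vector in $V^2$. For unit vectors $X\in\fv$ and $Z\in\fz$, consider the span of $H,Z,X,J_ZX$. It is preserved by $L_Z$, $L_X$ and $L_{J_ZX}$, and on it \eqref{LC} becomes the corresponding formula for $\C H^2$. By Lemma \ref{CHlemma}, the restriction of $w$ to this subspace is a multiple of $X\wedge J_ZX-H\wedge Z$. Hence
\[
w=H\wedge\zeta+P+Q,\qquad\zeta\in\fz,\quad P\in\Lambda^2\fv,\quad Q\in\Lambda^2\fz.
\]
Viewing $P,Q$ as skew endomorphisms via $PX=X\ip P$, we also get $\la(P+J_\zeta)X,J_ZX\ra=0$ for all $X$ and $Z$. So $P+J_\zeta$ anticommutes with every $J_Z$. The product of the three, respectively seven, operators $J_{Z_i}$ is $\pm\mathrm{Id}$. Therefore $P=-J_\zeta$.

Let $Z\perp\zeta$ and $X,Y\in\fv$. By \eqref{ab}, $b(Z)=0$. Equations \eqref{X} and \eqref{LC} give
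\begin{align*}
a(Z,X,Y)&=(L_Zw)(X,Y)=2\la J_ZJ_\zeta X,Y\ra,\\
a(X,Z,Y)&=(L_Xw)(Z,Y)=\la(J_ZJ_\zeta-J_{QZ})X,Y\ra.
\end{align*}
Thus $J_{QZ}=3J_ZJ_\zeta$ for all $Z\perp\zeta$. If $\zeta=0$, this gives $Q=0$ and so $w=0$. Hence $\zeta\ne0$.

If $\dim\fz=7$, choose $0\ne Z\perp\zeta$, and then $0\ne Z'\perp Z,\zeta,QZ$. The operator $J_{Z'}$ commutes with $J_ZJ_\zeta$ and anticommutes with $J_{QZ}$. This is impossible, since $J_{Z'}$ and $J_ZJ_\zeta$ are invertible. So $V^2=0$ on $\OO H^2$.

On $\HH H^m$ we have $V^2\cong\fg$ by \cite{DP} and Lemma \ref{duality}. Since $\zeta\ne0$ and $P\ne0$, \eqref{ab} shows that a highest vector has $a\ne0$ and $b\ne0$. By irreducibility, $V^2$ contains no non-zero closed or coclosed form. Hodge duality gives the assertions for $p=n-2$.
\end{proof}

By the classification of rank one spaces and Lemma \ref{duality}, Propositions \ref{HP}, \ref{OP}, \ref{rank}, \ref{CP} and \ref{degtwo} prove Theorem \ref{main} for irreducible $M$.

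\section{Products}\label{products}

The system in the next lemma is that of a special Killing form (cf.\ \cite{S}).

\begin{lemma}\label{special}
Let $N$ be a connected locally symmetric space and let $\kappa\ne0$. Suppose that a form $\gamma\not\equiv0$ of positive degree and a form $\beta$ satisfy
\[
\nabla_X\gamma=X\wedge\beta,\qquad\nabla_X\beta=-\kappa\,X\ip\gamma.
\]
Then $N$ has constant curvature $\kappa$.
\end{lemma}

\begin{proof}
We have $\nabla^2_{X,Y}\gamma=-\kappa\,Y\wedge(X\ip\gamma)$ and $\nabla^2_{X,Y}\beta=-\kappa\,Y\ip(X\wedge\beta)$. Skew-symmetrising shows that $\beta$ and $\gamma$ are annihilated by all the endomorphisms
\[
R'_{X,Y}:U\longmapsto R_{X,Y}U-\kappa\bigl(\la Y,U\ra X-\la X,U\ra Y\bigr).
\]
Since $R'$ is parallel, these also annihilate all covariant derivatives of $\beta$ and $\gamma$. In particular they annihilate $U\ip\gamma$ and $U\wedge(U'\ip\gamma)$ for all $U,U'$.

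For $W=R'_{X,Y}U$ we obtain $W\ip\gamma=0$ and $W\wedge(U'\ip\gamma)=0$. Contracting the last equation with $W$ gives $|W|^2\,U'\ip\gamma=0$ for all $U'$. So $R'=0$ at any point where $\gamma\ne0$, and hence everywhere.
\end{proof}

\begin{corollary}\label{irrK}
If $M$ is irreducible and not of constant curvature, then $\Ki^q=\Pa^q$ for all $q\ge2$.
\end{corollary}

\begin{proof}
For $q\le n-2$ this was proved in Sections \ref{null} and \ref{highest}, and for $q\ge n$ it is trivial. If $u\in\Ki^{n-1}$, then $\xi=*u$ satisfies $\nabla_X\xi=hX$ for a function $h$. We have $\operatorname{Ric}=(n-1)\kappa g$ with $\kappa\ne0$. Tracing $R_{X,Y}\xi=X(h)Y-Y(h)X$ gives $dh=-\kappa\xi$. By Lemma \ref{special}, $\xi=0$.
\end{proof}

\begin{proposition}\label{product}
Let $M=N_1\times N_2$ be a simply connected symmetric space, with $N_1$ irreducible and non-flat and $\dim N_2\ge1$.
\begin{enumerate}
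\item[(i)] For $2\le p\le n-1$ we have $\Ki^p(M)=\Pa^p(M)+\Ki^p(N_1)+\Ki^p(N_2)$.
\item[(ii)] If $2\le p\le n-2$ and $M$ is not as in Theorem \ref{main}(a), then $\CK^p(M)=\Ki^p(M)+*\Ki^{n-p}(M)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The inclusions from right to left are clear. Put $n_t=\dim N_t$. Forms on $M$ have a bidegree, and $d=d_1+d_2$, $\delta=\delta_1+\delta_2$. Let $\Delta_t=d_t\delta_t+\delta_td_t$. Below, $X$ is a vector field on $N_1$ and $Y$ is a vector field on $N_2$. The operators $d_2,\delta_2$ commute with $\nabla_X$, and anticommute with exterior and interior multiplication by $X$. The same holds with the factors interchanged.

Let $u\in\Ki^p(M)$ in case (i), and $u\in\CK^p(M)$ in case (ii). Both spaces are finite-dimensional modules for the semisimple isometry algebra $\fg_1$ of $N_1$. By Kuga's lemma, $\Delta_1$ is a non-zero multiple of the Casimir operator of $\fg_1$ (see \cite[Ch.~II]{BW} and \cite{IT}). Decomposing into irreducible modules, we may therefore assume that either $u$ is $\fg_1$-invariant, or $\Delta_1u=cu$ with $c\in\R\setminus\{0\}$. In the second case every bidegree component of $a$ and $b$ is also in the $c$-eigenspace of $\Delta_1$.

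Equation \eqref{ck} reads
\begin{equation}\label{bideg}
\nabla_Xu_{i,j}=X\ip a_{i+1,j}+X\wedge b_{i-1,j},\qquad
\nabla_Yu_{i,j}=Y\ip a_{i,j+1}+Y\wedge b_{i,j-1}.
\end{equation}
Fix $1\le i\le n_1$ and $1\le j\le n_2$ with $i+j=p+1$. Put
\[
A=a_{i,j},\qquad B=b_{i-1,j-1},\qquad i'=n_1-i+1,\qquad j'=n_2-j+1.
\]
We claim that $A=B=0$. Taking traces in \eqref{bideg} gives
\begin{equation}\label{traces}
A=\tfrac1i\,d_1u_{i-1,j}=\tfrac1j\,d_2u_{i,j-1},\qquad
B=-\tfrac1{i'}\,\delta_1u_{i,j-1}=-\tfrac1{j'}\,\delta_2u_{i-1,j}.
\end{equation}
If $u$ is $\fg_1$-invariant, then $\nabla_Xu=0$ and the claim follows. So assume $\Delta_1u=cu$ with $c\ne0$.

By \eqref{traces}, $d_tA=0$ and $\delta_tB=0$ for $t=1,2$. Apply $\frac1jd_2$ to the equation for $\nabla_Xu_{i,j-1}$, and $-\frac1{j'}\delta_2$ to the equation for $\nabla_Xu_{i-1,j}$. In the first result the interior product term vanishes, because $d_1A=0$. In the second the exterior product term vanishes, because $\delta_1B=0$. What remains is
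\begin{equation}\label{AB}
\nabla_XA=X\wedge\beta\quad\text{with }\beta=-\tfrac1j\,d_2B,\qquad\qquad
\nabla_XB=\tfrac1{j'}\,X\ip\delta_2A.
\end{equation}
It follows that $\nabla_X\beta=\frac1{jj'}X\ip\Delta_2A$. Hence
\[
cA=\Delta_1A=-i'\,d_1\beta=-\tfrac{ii'}{jj'}\,\Delta_2A.
\]
Put $\kappa=c/(ii')\ne0$. We obtain
\begin{equation}\label{first}
\nabla_XA=X\wedge\beta,\qquad\nabla_X\beta=-\kappa\,X\ip A.
\end{equation}
The same computation with the factors interchanged gives, for $\beta'=-\frac1id_1B$,
\begin{equation}\label{second}
\nabla_YA=Y\wedge\beta',\qquad\nabla_Y\beta'=\tfrac1{ii'}\,Y\ip\Delta_1A=\kappa\,Y\ip A.
\end{equation}

In case (i) we have $B=0$, so $\beta=0$, and \eqref{first} gives $A=0$.

In case (ii), suppose that $A\ne0$ at a point $(x,y)$. Apply Lemma \ref{special} to \eqref{first} along $N_1\times\{y\}$, componentwise in a basis of $\Lambda T_yN_2$. Apply it in the same way to \eqref{second} along $\{x\}\times N_2$. We find that $N_1$ and $N_2$ have constant curvatures $\kappa$ and $-\kappa$, which is excluded. So $A=0$. Then \eqref{AB} gives $\nabla_XB=0$, whence $cB=\Delta_1B=0$. This proves the claim.

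By the claim, \eqref{ck} reduces to
\[
\nabla_Xu=X\ip a_{p+1,0}+X\wedge b_{p-1-n_2,\,n_2},\qquad
\nabla_Yu=Y\ip a_{0,p+1}+Y\wedge b_{n_1,\,p-1-n_1}.
\]
The four terms on the right have bidegrees $(p,0)$, $(p-n_2,n_2)$, $(0,p)$ and $(n_1,p-n_1)$. Two of these can coincide only if $p=n_1$ or $p=n_2$, and then the corresponding $a$-term vanishes. So at most one term contributes to the derivative of each component $u_{i,j}$.

If no term contributes, $u_{i,j}$ is parallel. If an $a$-term contributes, $u_{i,j}$ is the pull-back of a Killing form on a factor. If a $b$-term contributes, $u_{i,j}$ is the Hodge dual of such a pull-back. In case (i) there are no $b$-terms. This proves both assertions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{killing}]
Killing forms of top degree are parallel. So Proposition \ref{product}(i) and induction on the number of non-flat factors give $\Ki^q(M)=\Pa^q(M)+\sum_{i=0}^s\Ki^q(M_i)$. By Corollary \ref{irrK}, only the factors of constant curvature contribute non-parallel forms.

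Suppose that $\sum u_i$ is parallel, with $u_i\in\Ki^q(M_i)$. Then $\sum du_i=0$, so each $du_i=0$ and each $u_i$ is parallel. Thus the sum is direct modulo parallel forms, which gives the dimension formula.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
Only part (d) for reducible $M$ remains. Such an $M$ is not flat, so Proposition \ref{product}(ii) applies. Together with Theorem \ref{killing} in the degrees $p\ge2$ and $n-p\ge2$, it gives the stated decomposition. A form in $\Ki^p\cap*\Ki^{n-p}$ is closed and coclosed, hence parallel by \eqref{ck}. Therefore
\[
\CK^p/\Pa^p\cong\Ki^p/\Pa^p\oplus\Ki^{n-p}/\Pa^{n-p},
\]
and the dimension formula follows from Theorem \ref{killing}.
\end{proof}

\end{document}
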